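\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\rmd}{\,\mathrm d}
\newcommand{\rmi}{\mathrm i}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tod}{\overset{(d)}{\longrightarrow}}

\begin{document}
\title[Quadratic variation of a sum of Hermite processes]{Asymptotic behavior of the quadratic variation of a sum of Hermite processes of arbitrary orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clausel, Roueff, Taqqu and Tudor proved that the quadratic variation of the sum of two Hermite processes of consecutive orders is asymptotically normal or Rosenblatt, depending on the sampling scale. We treat every finite linear combination of Hermite processes, with no restriction on the orders, the Hurst parameters, the coefficients, the correlations between the driving Brownian motions or the sampling scale. An explicit polynomial gives the exact order of the variance, all the functional limits, and a necessary and sufficient condition for asymptotic normality. Each limit is a combination of generalized Hermite processes and an independent Brownian motion. With only two components, Hermite limits of every order occur, and a cancellation can produce a Brownian limit at the rate $\sqrt N$.
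\end{abstract}
\maketitle

\section{Introduction}

Let a process $\{Z_t,t\ge0\}$ be observed at the times $0,\gamma_N,\dots,N\gamma_N$, where the step $\gamma_N>0$ may depend on $N$. Its centered quadratic variation is
\begin{equation}\label{e:qv}
V_N=\sum_{i=0}^{N-1}\left[(Z_{\gamma_N(i+1)}-Z_{\gamma_Ni})^2-\E(Z_{\gamma_N(i+1)}-Z_{\gamma_Ni})^2\right].
\end{equation}
The limit law of $V_N$ governs the usual estimators of scaling exponents. It is well understood when $Z$ is a single Hermite process of order $q$ and Hurst parameter $H\in(1/2,1)$. It is normal if $q=1$ and $H\le3/4$ \cite{BM}, and Rosenblatt otherwise \cite{Ta,DM,CTV}.

Clausel, Roueff, Taqqu and Tudor \cite{CRTT} considered the sum of two Hermite processes of orders $q$ and $q+1$ driven by the same Brownian motion. They found three ranges of $\gamma_N$. In the middle one, the quadratic covariation of the two processes dominates and the limit is normal. Their proof uses a Gaussian term in the product of the two processes, and they point out that it does not extend when the orders differ by more than one \cite[Remark 1]{CRTT}.

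Our aim is to settle the problem for all finite sums of Hermite processes and all sequences $(\gamma_N)$. We attach to $Z$ and $\gamma_N$ an explicit polynomial $\Phi$ and give a weight to each of its monomials. Monomials of weight less than $1/2$ produce generalized Hermite processes. Those of weight $1/2$ produce a Brownian motion at the rate $\sqrt{N\log N}$. What remains is a Brownian motion at the rate $\sqrt N$ (Theorem~\ref{t:exp}). The coefficients of $\Phi$ can cancel, exactly or nearly, so the main issue is to show that the resulting limit never vanishes. This is done in Theorem~\ref{t:main}, uniformly in the step and in the coefficients of the sum.

For two dependent processes of orders $q_1<q_2$, the quadratic covariation converges to a Hermite process of order $q_2-q_1$ (Theorem~\ref{t:cov}), and we obtain the regimes of $V_N$ together with their boundaries (Theorem~\ref{t:two}). Theorems 2 and 4 of \cite{CRTT} correspond to $q_2-q_1=1$. The alternative ``normal or Rosenblatt'' turns out to be special to that case (Examples~\ref{x:order} and~\ref{x:cancel}).

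Several related results are known. Hermite limits of order greater than two were found in \cite{CRTT13} for the wavelet scalogram of certain functions of one Gaussian sequence; see also \cite{CRT}. That model has a single memory exponent. Polynomial functionals of a moving average of one Hermite process are studied in \cite{GNNS}, and the quadratic variation of one filtered generalized Hermite process in \cite{As}. Sums of independent Brownian and fractional Brownian motions are treated in \cite{DMS}, and a modified quadratic variation in \cite{AT}. As in \cite{CTV,CRTT}, we start from the product formula. The polynomial $\Phi$ is an analogue of the function whose derivatives define the power rank of Ho and Hsing \cite{HH}. Asymptotic independence of central and non-central limits goes back to \cite{NR,BT13}.

Section~\ref{s:prel} introduces the processes and Section~\ref{s:main} states the general theorems. Section~\ref{s:two} applies them to two processes and gives examples. The general theorems are proved in Sections~\ref{s:p1} and~\ref{s:p2}, with the help of the lemmas of Section~\ref{s:lem}. The results on multiple integrals that we use are stated in Appendix~\ref{s:app}.

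\section{Preliminaries}\label{s:prel}

Fix an integer $n\ge1$ and a finite set $A\subset(0,1/2)$. Let $B$ be a two-sided standard Brownian motion in $\R^n$, and let $I_m$ be the multiple integral of order $m$ with respect to $B$. With $\beta$ the beta function, set
\[
k_a(y)=\beta(\tfrac12-a,2a)^{-1/2}\,y_+^{-1/2-a},\qquad a\in A .
\]
The elements of $J=A\times\{1,\dots,n\}$ are called \emph{letters}. For $\iota=(a,k)$, let $a(\iota)=a$, let $e(\iota)$ be the $k$th basis vector of $\R^n$, and let $g_\iota=k_a\,e(\iota)$. A change of variables gives $\int\langle g_\iota(u-y),g_{\iota'}(v-y)\rangle\rmd y=r_{\iota\iota'}(v-u)$, where, for $t>0$, $a=a(\iota)$ and $a'=a(\iota')$,
\begin{equation}\label{e:r}
r_{\iota\iota'}(t)=r_{\iota'\iota}(-t)=\langle e(\iota),e(\iota')\rangle\,\omega(a,a')\,t^{-a-a'},\qquad
\omega(a,a')=\frac{\beta(\frac12-a,a+a')}{\sqrt{\beta(\frac12-a,2a)\beta(\frac12-a',2a')}} .
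\end{equation}
Note that $\omega>0$ and $\omega(a,a)=1$.

We use polynomials in the variables $x=(x_\iota)_{\iota\in J}$, grouped into vectors $x_a\in\R^n$, $a\in A$. A \emph{word} $w=(w_1,\dots,w_m)\in J^m$ defines a monomial $x_{w_1}\cdots x_{w_m}=x^\alpha$ of degree $|\alpha|=m$. Its \emph{weight} is
\[
\theta(w)=\theta(\alpha)=a(w_1)+\dots+a(w_m).
\]
If $0<\theta(\alpha)<1/2$ and $\phi$ is bounded with compact support, define
\[
Y_\alpha(\phi)=I_m\left(\int\phi(u)\,g_{w_1}(u-\cdot)\otimes\dots\otimes g_{w_m}(u-\cdot)\rmd u\right),\qquad Y_\alpha(t)=Y_\alpha(\mathbf 1_{[0,t]}).
\]
The kernel is square integrable by \eqref{e:r}, since $2\theta(\alpha)<1$. The process $Y_\alpha$ is a generalized Hermite process \cite{BT14}. It has stationary increments and a continuous version. Moreover, for $\gamma>0$,
\begin{equation}\label{e:scale}
Y_\alpha(\phi(\cdot/\gamma))=\gamma^{1-\theta(\alpha)}\,Y^{(\gamma)}_\alpha(\phi),
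\end{equation}
where $Y_\alpha^{(\gamma)}$ is built from the Brownian motion $B^{(\gamma)}=\gamma^{-1/2}B(\gamma\,\cdot)$. We extend the notation linearly, so that $Y_T=\sum T_\alpha Y_\alpha$ when $T=\sum T_\alpha x^\alpha$.

Let $q\ge1$, $H\in(1/2,1)$, $a=(1-H)/q\in A$, and let $e\in\R^n$ be a unit vector. The standard Hermite process of order $q$ and Hurst parameter $H$ driven by $\langle e,B\rangle$ is
\[
Z^{H,q,e}=c(H,q)\,Y_{\langle e,x_a\rangle^q},\qquad c(H,q)=\left(H(2H-1)/q!\right)^{1/2}.
\]
For $q=1$ it is fractional Brownian motion, and for $q=2$ it is the Rosenblatt process.

We write $b_N\ll b'_N$ if $b_N=o(b_N')$, and $b_N\asymp b_N'$ if the ratio stays between two positive constants for large $N$. The letters $c,C$ denote positive constants that may change from line to line. Convergence of processes is in $C[0,1]$.

\section{Main results}\label{s:main}

\subsection{Main assumptions}
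We consider a process, not identically zero, of the form
\begin{equation}\label{e:Z}
Z=\sum_{j=1}^dc_j\,Z^{H_j,q_j,e_j},\qquad c_j\in\R .
\end{equation}
We set $a_j=(1-H_j)/q_j$ and take $A=\{a_1,\dots,a_d\}$. The driving Brownian motions have the correlation matrix $(\langle e_j,e_k\rangle)$, which is arbitrary.

Fix a bounded function $\psi$ with compact support that is not almost everywhere zero. We let $V_N$ be the centered sum of the squares of $\int\psi(u/\gamma_N-i)\rmd Z_u$, $0\le i<N$, where the integrals are defined through the $Y_\alpha(\phi)$. The choice $\psi=\mathbf 1_{[0,1]}$ gives \eqref{e:qv}. Other choices give higher order increments and wavelet scalograms.

Let $\cP$ be the finite-dimensional space of polynomials
\[
P(x)=\sum_{a\in A}P_a(x_a),\qquad P_a(0)=0,\quad a\deg P_a<1/2 .
\]
For $P\in\cP$ set $X_i(P)=Y_P(\psi(\cdot-i))$. By \eqref{e:scale}, the sequence $(\int\psi(u/\gamma_N-i)\rmd Z_u)_i$ has the law of $(X_i(P_N))_i$, where
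\begin{equation}\label{e:PN}
P_N(x)=\sum_{j=1}^dc_j\,c(H_j,q_j)\,\gamma_N^{H_j}\,\langle e_j,x_{a_j}\rangle^{q_j}\in\cP\setminus\{0\}.
\end{equation}
From now on we let $(P_N)$ be \emph{any} sequence in $\cP\setminus\{0\}$. This covers all steps $\gamma_N$, and also coefficients $c_j$ that depend on $N$.

For a sequence $F=(F_i)$, let $S_N[F]$ be the piecewise linear function on $[0,1]$ that equals $\sum_{0\le i<k}F_i$ at $k/N$. We study
\[
V_N(\cdot)=S_N\left[X(P_N)^2-\E X(P_N)^2\right],\qquad V_N=V_N(1),\qquad\sigma_N^2=\Var V_N .
\]

\subsection{Expansion of the quadratic variation}
Write $\partial_w=\partial_{w_1}\cdots\partial_{w_l}$. For $P,P'\in\cP$ define the polynomial
\begin{equation}\label{e:Phi}
\Phi_{P,P'}(x)=\sum_{l\ge0}\frac1{l!}\sum_{w,w'\in J^l}\partial_wP(x)\,\partial_{w'}P'(x)\iint\psi(u)\psi(v)\prod_{k=1}^lr_{w_kw'_k}(v-u)\rmd u\rmd v .
\end{equation}
The sum is restricted to words of weight less than $1/2$, since the other derivatives vanish. The integrals therefore converge. Set
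\[
\Phi_P=\Phi_{P,P}=\sum_\alpha\Lambda_\alpha(P)\,x^\alpha .
\]
Each $\Lambda_\alpha$ is a quadratic form on $\cP$. The constant term is $\Lambda_0(P)=\E X_0(P)^2$, which is positive definite by Lemma~\ref{l:fourier}.

If $0<\theta(\alpha)<1/2$, let $U_i^\alpha=Y_\alpha(i+1)-Y_\alpha(i)$. If $\theta(\alpha)=1/2$ and $w$ is a word for $\alpha$, let
\[
U_i^\alpha=I_m(\phi_{w_1,i}\otimes\dots\otimes\phi_{w_m,i}),\qquad\phi_{\iota,i}=\int_i^{i+1}g_\iota(u-\cdot)\rmd u .
\]
We define the remainder $R_i(P)$ by
\begin{equation}\label{e:dec}
X_i(P)^2-\E X_i(P)^2=\sum_{0<\theta(\alpha)\le1/2}\Lambda_\alpha(P)\,U_i^\alpha+R_i(P).
\end{equation}
Let $\cQ$ be the span of the monomials of weight $1/2$. For $Q=\sum Q_\alpha x^\alpha\in\cQ$ put
\[
U^Q=\sum_\alpha Q_\alpha U^\alpha,\qquad\Gamma(Q)=2\sum_{\alpha,\alpha'}Q_\alpha Q_{\alpha'}\Pi(\alpha,\alpha').
\]
Here, if $w,w'$ are words of length $m$ for $\alpha,\alpha'$,
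\[
\Pi(\alpha,\alpha')=\Pi(w,w')=\sum_{\pi\in\mathfrak S_m}\prod_{k=1}^mr_{w_kw'_{\pi(k)}}(1),
\]
and $\Pi(\alpha,\alpha')=0$ if the degrees differ.

\begin{theorem}\label{t:exp}
For each $P\in\cP$, the series $\Sigma(P)=\sum_{\ell\in\mathbb Z}\Cov(R_0(P),R_\ell(P))$ converges absolutely. If $P_N\to P$ in $\cP$ and $Q_N\to Q$ in $\cQ$, then, jointly,
\begin{gather*}
N^{\theta(\alpha)-1}S_N[U^\alpha]\tod Y_\alpha\qquad(0<\theta(\alpha)<1/2),\\
\frac{S_N[U^{Q_N}]}{\sqrt{N\log N}}\tod\Gamma(Q)^{1/2}B',\qquad\frac{S_N[R(P_N)]}{\sqrt N}\tod\Sigma(P)^{1/2}B'',
\end{gather*}
where $B',B''$ are real standard Brownian motions and $B,B',B''$ are independent. The second moments converge as well.
\end{theorem}

The proof is given in Section~\ref{s:p1}.

\subsection{Limit laws}
For $\theta(\alpha)\le1/2$ set
\[
s_{\alpha,N}=\begin{cases}\sqrt N&\text{if }\alpha=0,\\N^{1-\theta(\alpha)}&\text{if }0<\theta(\alpha)<1/2,\\\sqrt{N\log N}&\text{if }\theta(\alpha)=1/2,\end{cases}
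\]
and define
\begin{equation}\label{e:sN}
s_N^2=\sum_{\theta(\alpha)\le1/2}s_{\alpha,N}^2\,\Lambda_\alpha(P_N)^2,\qquad\lambda_{\alpha,N}=\frac{s_{\alpha,N}\,\Lambda_\alpha(P_N)}{s_N},\qquad\bar P_N=\frac{P_N}{\Lambda_0(P_N)^{1/2}} .
\end{equation}
Both $(\lambda_{\alpha,N})_\alpha$ and $\bar P_N$ lie on finite-dimensional spheres. Hence every subsequence has a further subsequence along which they converge.

\begin{theorem}\label{t:main}
Let $(P_N)$ be any sequence in $\cP\setminus\{0\}$.
\begin{enumerate}
\item There are constants $C$ and $N_0$, depending only on $A$, $n$ and $\psi$, such that $C^{-1}s_N\le\sigma_N\le Cs_N$ for $N\ge N_0$.
\item Along any subsequence where $\lambda_{\alpha,N}\to\lambda_\alpha$ for all $\alpha$ and $\bar P_N\to\bar P$,
\begin{equation}\label{e:lim}
\frac{V_N(\cdot)}{s_N}\tod\sum_{0<\theta(\alpha)<1/2}\lambda_\alpha Y_\alpha+\tau B',\qquad\tau^2=\Gamma\Big(\sum_{\theta(\alpha)=1/2}\lambda_\alpha x^\alpha\Big)+\lambda_0^2\,\Sigma(\bar P),
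\end{equation}
where $B'$ is a standard Brownian motion independent of $B$. At time $1$, the limit has positive variance and the convergence holds in total variation.
\item $V_N/\sigma_N\tod\mathcal N(0,1)$ if and only if $\lambda_{\alpha,N}\to0$ for every $\alpha$ with $|\alpha|\ge2$ and $\theta(\alpha)<1/2$.
\item If $Z$ in \eqref{e:Z} is fixed and $\gamma_N=cN^\zeta$ with $\zeta\in\R$, then \eqref{e:lim} holds along the whole sequence.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{s:p2}.

\section{Asymptotic behavior for the sum of two processes}\label{s:two}

In this section $\psi=\mathbf 1_{[0,1]}$ and $Z=Z^{H_1,q_1,e_1}+Z^{H_2,q_2,e_2}$. Set $\rho=\langle e_1,e_2\rangle$ and $z_j=\langle e_j,x_{a_j}\rangle$. For $P=z_j^{q_j}$ and $P'=z_k^{q_k}$, formula \eqref{e:Phi} becomes
\begin{equation}\label{e:Phijk}
\Phi_{jk}=\sum_{l=0}^{q_j\wedge q_k}l!\binom{q_j}l\binom{q_k}lK_{jk}(l)\,z_j^{q_j-l}z_k^{q_k-l},
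\end{equation}
where
\[
K_{jk}(l)=\langle e_j,e_k\rangle^l\,\frac{\omega(a_j,a_k)^l+\omega(a_k,a_j)^l}{(1-l(a_j+a_k))(2-l(a_j+a_k))}.
\]
As in \cite{CRTT}, write $V_N=V_N^{(1)}+V_N^{(2)}+2V_N^{(3)}$. The first two terms are the quadratic variations of the two processes and $V_N^{(3)}$ is their quadratic covariation. We assume $p=q_2-q_1\ge1$, so that $a_2<1/4$. Set $h_1=\max(1/2,1-2a_1)$, $\delta=\mathbf 1_{\{a_1=1/4\}}$ and
\[
s_N^{(1)}=\gamma_N^{2H_1}N^{h_1}(\log N)^{\delta/2},\qquad s_N^{(2)}=\gamma_N^{2H_2}N^{1-2a_2},\qquad s_N^{(3)}=\gamma_N^{H_1+H_2}N^{1-pa_2}.
\]

\subsection{Dependent case}
For $j=1,2$ with $a_j<1/4$, let
\[
L_j=c(H_j,q_j)^2\,q_j\,q_j!\,K_{jj}(q_j-1)\,Y_{z_j^2},
\]
which is a positive multiple of a Rosenblatt process. If $a_1\ge1/4$, let $L_1=b_1B'$, where $B'$ is independent of $B$ and $b_1>0$ is given by the proof below. Finally let
\[
L_3=\frac{c(H_1,q_1)\,c(H_2,q_2)}{c(1-pa_2,p)}\,\frac{q_2!}{p!}\,K_{12}(q_1)\;Z^{1-pa_2,\,p,\,e_2}.
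\]

\begin{theorem}\label{t:cov}
If $\rho\ne0$, then $V_N^{(i)}(\cdot)/s_N^{(i)}\tod L_i$ jointly for $i=1,2,3$. In particular, the normalized quadratic covariation converges to a nonzero multiple of the Hermite process of order $q_2-q_1$ and Hurst parameter $1-(q_2-q_1)(1-H_2)/q_2$.
\end{theorem}

\begin{proof}
By \eqref{e:scale} we may take $\gamma_N=1$. We apply \eqref{e:dec} to each process, and its polarized form to their product. By Theorem~\ref{t:exp}, if the lightest nonconstant term of $\Phi_{jk}$ has weight less than $1/2$, then all the other contributions are of smaller order.

In $\Phi_{12}$ this term is $(q_2!/p!)K_{12}(q_1)z_2^p$. It is nonzero, and its weight is $pa_2<q_2a_2<1/2$. In $\Phi_{jj}$ it is $q_j\,q_j!\,K_{jj}(q_j-1)z_j^2$, of weight $2a_j$. It remains to consider $a_1\ge1/4$. Then $q_1=1$, and $\Phi_{11}$ is $z_1^2$ plus a constant. Theorem~\ref{t:exp} gives the limit $b_1B'$ jointly with all the $Y_\alpha$, and $b_1>0$ by Theorem~\ref{t:main}.
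\end{proof}

To compare the three terms, set
\[
\eta_N=\gamma_N^{H_2-H_1},\qquad m_N=N^{h_1-1+pa_2}(\log N)^{\delta/2},\qquad M_N=N^{(2-p)a_2}.
\]

\begin{theorem}\label{t:two}
Assume that $\rho\ne0$, and that $p\ne2$ or $\rho^{q_1}>0$. Let $\bar s_N=s_N^{(1)}+s_N^{(2)}+s_N^{(3)}$. Then $\sigma_N\asymp\bar s_N$. If $s_N^{(i)}/\bar s_N\to\kappa_i$ for $i=1,2,3$, then
\[
V_N(\cdot)/\bar s_N\tod\kappa_1L_1+\kappa_2L_2+2\kappa_3L_3 .
\]
In particular:
\begin{enumerate}
\item If $\eta_N\ll\min(m_N,\sqrt{m_NM_N})$, the limit is $L_1$.
\item If $m_N\ll\eta_N\ll M_N$, the limit is $2L_3$.
\item If $\eta_N\gg\max(M_N,\sqrt{m_NM_N})$, the limit is $L_2$.
\end{enumerate}
One has $m_N\ll M_N$ if and only if $(p-1)a_2<\min(a_1,1/4)$.
\end{theorem}

\begin{proof}
The convergence follows from Theorem~\ref{t:cov}. The variables $L_1(1)$ and $L_2(1)$ have a nonnegative covariance. The covariance of either one with $L_3(1)$ vanishes if $p\ne2$, and is nonnegative if $p=2$ and $\rho^{q_1}>0$. So the limit has positive variance, and $\sigma_N\asymp\bar s_N$ follows by taking subsequences. The three cases come from $s_N^{(1)}/s_N^{(3)}=m_N/\eta_N$ and $s_N^{(2)}/s_N^{(3)}=\eta_N/M_N$. The last claim is a comparison of exponents.
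\end{proof}

For $p=1$ and $\rho=1$ we always have $m_N\ll M_N$, and we recover the three regimes of \cite[Theorem~4]{CRTT}. The case excluded from Theorem~\ref{t:two} is covered by Theorem~\ref{t:main}. Example~\ref{x:cancel} shows that it behaves differently.

\begin{example}[Limits of every order]\label{x:order}
Take $\rho=1$, $q_1=1$, $q_2=p+1$ and $\gamma_N=1/N$. Then $\eta_N=N^{(p+1)a_2-a_1}$. We always have $m_N\ll\eta_N$, because $1-h_1>a_1$. We have $\eta_N\ll M_N$ exactly when
\[
(2p-1)(1-H_2)<(p+1)(1-H_1).
\]
This holds for $H_2$ close to $1$. The limit is then a Hermite process of order $p$.
\end{example}

\begin{example}[Cancellation]\label{x:cancel}
Take $\gamma_N=1$ and $Z=Z^{H_1,1,e}-c\,Z^{H_2,3,e}$ with $H_1<3/4$ and $c>0$. Then $P$ is proportional to $z_1-c'z_2^3$, where $c'=c\,c(H_2,3)/c(H_1,1)$. By \eqref{e:Phijk}, the nonconstant part of $\Phi_P$ is proportional to
\[
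6c'\left(3c'K_{22}(2)-K_{12}(1)\right)z_2^2+9c'^2K_{22}(1)\,z_2^4+c'^2z_2^6-2c'z_1z_2^3+z_1^2 .
\]
If $c'\ne K_{12}(1)/(3K_{22}(2))$, the limit is a Rosenblatt process. At this particular value the first term vanishes. Since $a_1>1/4>a_2$, Theorem~\ref{t:main} then gives the following nonzero limits:
\begin{itemize}
\item a Hermite process of order $4$, at the rate $N^{1-4a_2}$, if $H_2>5/8$;
\item a Brownian motion, at the rate $\sqrt{N\log N}$, if $H_2=5/8$;
\item a Brownian motion, at the rate $\sqrt N$, if $H_2<5/8$.
\end{itemize}
In the last case $V_N$ satisfies the standard central limit theorem, although the quadratic variation of the second component alone is of order $N^{1-2a_2}\gg\sqrt N$.
\end{example}

\begin{example}[Equal orders]
Take $q_1=q_2=q\ge2$, $H_1\ne H_2$, $\rho\ne0$ and $\gamma_N=N^{-1/q}$. The terms $z_1^2$, $z_1z_2$ and $z_2^2$ of $\Phi_{P_N}$ contribute to $s_N$ with the same order, and they dominate all the others. By Theorem~\ref{t:main}, the limit combines $Y_{z_1^2}$, $Y_{z_2^2}$ and the generalized Hermite process $Y_{z_1z_2}$, with three nonzero coefficients.
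\end{example}

\subsection{Independent case}
Let $\rho=0$ and $p\ge1$. Then $\Phi_{12}=z_1^{q_1}z_2^{q_2}$, and Theorem~\ref{t:exp} gives
\[
\|V_N^{(3)}\|_2\le C\gamma_N^{H_1+H_2}\left(N^{1-q_1a_1-q_2a_2}+\sqrt{N\log N}\right)\ll\big(s_N^{(1)}s_N^{(2)}\big)^{1/2}.
\]
So the covariation is negligible, as anticipated in \cite[Remark 1]{CRTT}. The limits of $V_N(\cdot)/(s_N^{(1)}+s_N^{(2)})$ are the processes $\kappa L_1+(1-\kappa)L_2$, where $\kappa$ is a limit point of $s_N^{(1)}/(s_N^{(1)}+s_N^{(2)})$.

\section{Proof of Theorem~\ref{t:exp}}\label{s:p1}

Let $w\in J^m$ with $m\ge1$, and let $\mu$ be a finite signed measure on $\R^m$ with compact support and mass $\bar\mu=\mu(\R^m)$. Put
\[
f_{w,\mu}(y)=\int\bigotimes_{k=1}^mg_{w_k}(u_k-y_k)\,\mu(\mathrm du),\qquad f^+_{w,\mu}(y)=\int\prod_{k=1}^mk_{a(w_k)}(u_k-y_k)\,|\mu|(\mathrm du).
\]
The pair $(w,\mu)$ is \emph{admissible} if $f^+_{w,\mu}\in L^2(\R^m)$. It then defines the stationary sequence
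\[
F_i(w,\mu)=I_m\big(f_{w,\mu}(\cdot-(i,\dots,i))\big).
\]
An admissible pair is \emph{short} if $\theta(w)>1/2$ or $\bar\mu=0$.

Note that $U^\alpha=F(w,\nu_w)$ for any word $w$ for $\alpha$. Here $\nu_w$ is the uniform probability on the diagonal of $[0,1]^m$ if $\theta(w)<1/2$, and on the whole of $[0,1]^m$ if $\theta(w)=1/2$.

We also need truncated kernels. Fix a $C^1$ function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $L\in[1,\infty]$, define $f^L_{w,\mu}$ and $F^L_i(w,\mu)$ by replacing each $k_a$ with $k_a^L=k_a\,\chi(\cdot/L)$. Thus $F^\infty=F$. By dominated convergence, $f^L_{w,\mu}\to f_{w,\mu}$ in $L^2$ as $L\to\infty$.

\begin{prop}\label{p:dec}
The sequence $R(P)$ is a linear combination of finitely many sequences $F(w,\mu)$. The pairs $(w,\mu)$ are short and do not depend on $P$, and the coefficients are quadratic forms in $P$.
\end{prop}

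\begin{proof}
By bilinearity, it is enough to expand $Y_\alpha(\psi)Y_{\alpha'}(\psi)$ for two monomials of weight less than $1/2$. Let $w,w'$ be words for them. The product formula gives one term for each partial matching $M$ between the positions of $w$ and those of $w'$. The complete matchings give the expectation.

Any other matching gives $F_0(w'',\mu)$, where $w''$ lists the unmatched letters of $w$ and then those of $w'$. The measure $\mu$ is the image of
\[
\psi(u)\psi(v)\prod_{(k,k')\in M}r_{w_kw'_{k'}}(v-u)\rmd u\rmd v
\]
under $(u,v)\mapsto(u,\dots,u,v,\dots,v)$. It is finite because $\theta(w)+\theta(w')<1$. The pair is admissible because $f^+_{w'',\mu}$ is bounded by a contraction of two square integrable kernels.

Choosing $l$ ordered positions in a word corresponds to differentiating its monomial $l$ times, and a matching of size $l$ has $l!$ orderings. Hence the sum over all matchings of $\bar\mu$ times the monomial of $w''$ is the right side of \eqref{e:Phi} for $x^\alpha$ and $x^{\alpha'}$.

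If $\theta(w'')>1/2$, the pair $(w'',\mu)$ is short. Otherwise, with $\alpha''$ the multi-index of $w''$,
\[
F(w'',\mu)=\bar\mu\,U^{\alpha''}+F(w'',\mu-\bar\mu\,\nu_{w''}),
\]
and the last pair is short. The terms $\bar\mu\,U^{\alpha''}$ add up to the sum in \eqref{e:dec}.
\end{proof}

\begin{prop}\label{p:clt}
Consider finitely many sequences $F$ defined by short pairs, and the sequences $U^\alpha$ with $\theta(\alpha)=1/2$. The finite-dimensional distributions of
\[
\Big(N^{-1/2}S_N[F]\Big)_F,\qquad\Big((N\log N)^{-1/2}S_N[U^\alpha]\Big)_\alpha,\qquad B^{(N)}
\]
converge jointly, together with their covariances, to those of three independent multivariate Brownian motions. The covariance matrices of the first two have the entries $\sum_\ell\Cov(F_0,F'_\ell)$ and $\Pi(\alpha,\alpha')+\Pi(\alpha',\alpha)$.
\end{prop}

\begin{proof}
The linear interpolation has no effect on these limits, so we work with the sums over $0\le i<Nt$.

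\emph{Step 1: truncation.} Suppose that one of two admissible pairs is short, and that the other is short or has weight $1/2$. Then either a mass vanishes, or the two weights add up to more than $1$. By Lemma~\ref{l:cov}, there is $\epsilon>0$ such that the corresponding sequences satisfy
\begin{equation}\label{e:sum}
|\Cov(F^L_0,F'^{L'}_\ell)|\le C(1+|\ell|)^{-1-\epsilon}\qquad\text{for all }L,L'\in[1,\infty].
\end{equation}
For a short pair, dominated convergence then gives
\begin{equation}\label{e:trunc}
\sup_{k\ge1}\frac1k\Var\Big(\sum_{i<k}(F_i-F_i^L)\Big)\le\sum_\ell|\Cov(F_0-F_0^L,F_\ell-F_\ell^L)|\longrightarrow0\quad\text{as }L\to\infty .
\end{equation}

\emph{Step 2: covariances.} For two jointly stationary sequences and $t\le t'\le1$,
\[
\Cov\Big(\sum_{i<Nt}F_i,\sum_{i<Nt'}F'_i\Big)=\sum_{|\ell|\le N}n_\ell\Cov(F_0,F'_\ell),
\]
where $0\le n_\ell\le N$ and $n_\ell=Nt+O(1+|\ell|)$. With \eqref{e:sum}, this gives the covariance of the first block. It also shows that the first two blocks are asymptotically uncorrelated.

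For weights equal to $1/2$, Lemma~\ref{l:cov} gives $\Cov(U_0^\alpha,U_\ell^{\alpha'})=\Pi(\alpha,\alpha')/\ell+O(\ell^{-2})$ as $\ell\to+\infty$. Hence the covariance of the two sums is
\begin{equation}\label{e:log}
t\,\big(\Pi(\alpha,\alpha')+\Pi(\alpha',\alpha)\big)N\log N+O(N).
\end{equation}

Multiple integrals of order at least $2$ are uncorrelated with $B$. This leaves the short pairs with $m=1$, for which $\theta(w)<1/2$ and so $\bar\mu=0$. For $L<\infty$, the kernel $f^L_{w,\mu}$ then has compact support and integral zero. Its translates by $i$ therefore have integral zero over a given interval, except for a bounded number of values of $i$. So the covariance of $\sum_{i<Nt}F^L_i$ with $B(Nt')$ is $O(1)$ for every $t'\in\R$. By \eqref{e:trunc}, the first and third blocks are asymptotically uncorrelated.

\emph{Step 3: normality for short pairs.} For $L<\infty$, the stationary sequence $F^L$ is finitely dependent and has moments of all orders. It therefore satisfies the central limit theorem \cite{HR}. By \eqref{e:trunc}, so does $F$.

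\emph{Step 4: normality for weight $1/2$.} We use the fourth moment theorem. Let $1\le r<m$, and consider the $r$th contraction of the symmetrized kernel of $\sum_{i<Nt}U_i^\alpha$ with itself. We have $|\langle\phi_{\iota,i},\phi_{\iota',i'}\rangle|\le C(1+|i-i'|)^{-a(\iota)-a(\iota')}$. So the squared norm of the contraction is bounded by a finite sum of terms
\[
C\sum_{0\le i_1,\dots,i_4<N}\ \prod_{k=1}^4(1+|i_k-i_{k+1}|)^{-b_k},\qquad i_5=i_1 .
\]
At each of the four indices, the weight $1/2$ of the word is split into two positive parts, one for each adjacent factor. Thus $0<b_k<1$ and $\sum b_k=2$.

Let $1/p_k=(1+b_k)/2$. Then $b_k<1/p_k<1$ and $\sum1/p_k=3$. The sequence $(1+|\ell|)^{-b_k}\mathbf 1_{|\ell|\le N}$ has $\ell^{p_k}$-norm at most $CN^{1/p_k-b_k}$. By Young's convolution inequality, the sum above is at most
\[
CN\prod_{k=1}^4N^{1/p_k-b_k}=CN^2=o\big((N\log N)^2\big).
\]
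The normalized contractions therefore tend to zero.

Each coordinate is thus an asymptotically normal multiple integral, and the covariances converge. The Peccati--Tudor theorem gives joint convergence to a Gaussian limit. Its three blocks are uncorrelated, hence independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exp}]
The series $\Sigma(P)$ converges absolutely by Proposition~\ref{p:dec} and \eqref{e:sum}. Propositions~\ref{p:dec} and~\ref{p:clt} give the two Brownian limits in the sense of finite-dimensional distributions, jointly with $B^{(N)}$.

Let $0<\theta(\alpha)<1/2$. By \eqref{e:scale}, the process $N^{\theta(\alpha)-1}S_N[U^\alpha]$ is the linear interpolation of $Y_\alpha^{(N)}$ on the grid of mesh $1/N$. At a fixed time the two differ by $o(1)$ in $L^2$. The variable $Y_\alpha(t)$ can be approximated in $L^2$ by a polynomial in finitely many values of $B$. The same polynomial in the values of $B^{(N)}$ approximates $Y^{(N)}_\alpha(t)$, with an error whose norm does not depend on $N$. Hence the joint convergence extends to the $Y_\alpha$.

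It remains to prove tightness. For the three types of sequences, a sum of $k\le N$ consecutive terms has variance at most $Ck^{2-2\theta(\alpha)}$, $Ck\log(k+1)$ and $Ck$ respectively. So for each normalized process, the increment over $[t,t']$ has second moment at most $C|t-t'|$. By hypercontractivity its fourth moment is at most $C|t-t'|^2$. This gives tightness and the convergence of second moments.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:p2}

We need two lower bounds. Both use the Fourier transforms computed in Lemma~\ref{l:fourier}. We write $|\xi|_+=\xi_1+\dots+\xi_m$ for the sum of the coordinates of $\xi$, and $D_N(t)=\sum_{0\le j<N}e^{\rmi jt}$. Recall that $|D_N(t)|\ge cN$ for $|t|\le1/N$.

\begin{prop}\label{p:N}
If $P_N\to P\ne0$ in $\cP$, then $\liminf\sigma_N^2/N>0$.
\end{prop}

\begin{proof}
Let $q=\deg P$, and let $T=\sum_aT_a(x_a)$ be the part of $P$ of degree $q$. For $P'\in\cP$, let $h_{P'}$ be the Fourier transform of the symmetric kernel of the component of $X_0(P')^2$ in the chaos of order $2q$. By the proof of Proposition~\ref{p:dec} and Lemma~\ref{l:fourier}, $h_{P'}$ is a combination of finitely many fixed continuous functions on $(\R\setminus\{0\})^{2q}$, with coefficients quadratic in $P'$. By orthogonality of the chaoses,
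\begin{equation}\label{e:lower}
\sigma_N^2\ge c\int|D_N(|\xi|_+)|^2\,|h_{P_N}(\xi)|^2\rmd\xi .
\end{equation}
We show that $h_P$ is nonzero at some point with $|\xi|_+=0$.

Choose $\mathbf v\in\R^n$ such that $T_a(\mathbf v)\ne0$ for some $a$. Pairing the Fourier transform of the kernel of $Y_T(\psi)$ with $\mathbf v^{\otimes q}$ gives the scalar function
\[
\varphi(\xi)=\hat\psi(|\xi|_+)\sum_aT_a(\mathbf v)\prod_{k=1}^qC_a(\rmi\xi_k)^{a-1/2}.
\]
It is symmetric and satisfies $\varphi(-\xi)=\overline{\varphi(\xi)}$. Since $P$ has degree $q$, the function $\langle h_P,\mathbf v^{\otimes2q}\rangle$ is the symmetrization of $\varphi\otimes\varphi$.

For $t>0$, let $\varphi_l$ be the value of $\varphi$ at a point with $l$ coordinates equal to $t$ and $q-l$ equal to $-t$. Then $\varphi_{q-l}=\overline{\varphi_l}$. Let $\xi^*\in\R^{2q}$ have $q$ coordinates equal to $t$ and $q$ equal to $-t$. We obtain
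\[
\langle h_P(\xi^*),\mathbf v^{\otimes2q}\rangle=\binom{2q}q^{-1}\sum_{l=0}^q\binom ql^2|\varphi_l|^2 .
\]
Now $\varphi_q=\hat\psi(qt)\sum_aT_a(\mathbf v)C_a^q(\rmi t)^{q(a-1/2)}$ is a product of two analytic functions of $t>0$, and neither is identically zero. So we can choose $t$ with $\varphi_q\ne0$, and then $h_P(\xi^*)\ne0$.

It follows that $|h_{P_N}|\ge c$ on a fixed ball around $\xi^*$ for all large $N$. The part of this ball where $|\xi|_+\in[-1/N,1/N]$ has volume at least $c/N$. Hence \eqref{e:lower} gives $\sigma_N^2\ge cN$.
\end{proof}

\begin{prop}\label{p:crit}
In the setting of Theorem~\ref{t:main}(2), let $Q=\sum_{\theta(\alpha)=1/2}\lambda_\alpha x^\alpha$. If $Q\ne0$, then $\Gamma(Q)>0$.
\end{prop}

\begin{proof}
Let $Q_m$ be the part of $Q$ of degree $m\ge2$. Then $\Gamma(Q)=\sum_m\Gamma(Q_m)$, and each term is nonnegative by \eqref{e:log}. It suffices to show that $Q_m\ne0$ implies $\Gamma(Q_m)>0$.

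\emph{Case $m\ge3$.} Lemma~\ref{l:plane} gives a unit vector $\xi^*$ with nonzero coordinates such that $|\xi^*|_+=0$ and $G_{Q_m}(\xi^*)\ne0$. Choose $\epsilon\in(0,1)$ such that $|G_{Q_m}|\ge c$ within distance $2\epsilon$ of $\xi^*$. Consider the points $\xi=\eta+(t/m,\dots,t/m)$ with
\[
|\eta|_+=0,\qquad\big|\eta/|\eta|-\xi^*\big|<\epsilon,\qquad\frac1{\epsilon N}\le|\eta|\le1,\qquad|t|\le\frac1N .
\]
The function $|G_{Q_m}|^2$ is homogeneous of degree $1-m$, so it is at least $c|\eta|^{1-m}$ at these points. Also $|\hat{\mathbf 1}_{[0,1]}(\xi_k)|\ge c$ there. Since $\eta$ ranges over a cone of dimension $m-1$,
\begin{align*}
\Var\sum_{i<N}U_i^{Q_m}&=\frac{m!}{(2\pi)^m}\int|D_N(|\xi|_+)|^2\,|G_{Q_m}(\xi)|^2\prod_k|\hat{\mathbf 1}_{[0,1]}(\xi_k)|^2\rmd\xi\\
&\ge cN\int_{1/(\epsilon N)}^1\frac{\mathrm du}u=cN\log(\epsilon N).
\end{align*}
By \eqref{e:log}, $\Gamma(Q_m)>0$.

\emph{Case $m=2$.} Lemma~\ref{l:plane} does not apply, so we use the structure of $\Phi_{P_N}$. Let $\langle\mathbf v_a,x_a\rangle$ be the linear part of $(P_N)_a$; the vectors $\mathbf v_a$ depend on $N$. If $b\ge1/4$, then $(P_N)_b$ is linear. Hence the variables $x_b$ appear only in the term $l=0$ of \eqref{e:Phi}, which is $(\int\psi)^2P_N^2$. For $a\le1/4\le b$, the terms of $\Phi_{P_N}$ of the form $x_{(a,k)}x_{(b,k')}$ therefore add up to
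\begin{equation}\label{e:rank1}
(2-\mathbf 1_{a=b})\Big(\int\psi\Big)^2\langle\mathbf v_a,x_a\rangle\langle\mathbf v_b,x_b\rangle .
\end{equation}
Thus $Q_2$ is the sum, over the pairs with $a\le1/4$ and $a+b=1/2$, of the limits of \eqref{e:rank1} multiplied by $\sqrt{N\log N}/s_N$. Since $Q_2\ne0$, we have $\int\psi\ne0$.

We claim that only one pair has a nonzero limit. Suppose that $(a,b)$ and $(a',b')$ both do, with $a<a'$. Then
\[
|\mathbf v_a||\mathbf v_b|\cdot|\mathbf v_{a'}||\mathbf v_{b'}|\ge\frac{c\,s_N^2}{N\log N}.
\]
On the other hand, $a+b'=1/2-(a'-a)<1/2$. So \eqref{e:rank1} and \eqref{e:sN} give
\[
|\mathbf v_a||\mathbf v_{b'}|\le Cs_NN^{-1/2-(a'-a)} .
\]
Since $\Lambda_0$ is positive definite, we also have
\[
|\mathbf v_{a'}||\mathbf v_b|\le C\Lambda_0(P_N)\le Cs_NN^{-1/2}.
\]
Multiplying the last two bounds contradicts the first one for large $N$. This proves the claim.

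A limit of products of two linear forms is again such a product. Hence $Q_2=\langle\mathbf u,x_a\rangle\langle\mathbf u',x_b\rangle$ with $\mathbf u,\mathbf u'\ne0$. By \eqref{e:r},
\[
\Gamma(Q_2)=2\left(|\mathbf u|^2|\mathbf u'|^2+\langle\mathbf u,\mathbf u'\rangle^2\,\omega(a,b)\,\omega(b,a)\right)>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We begin with (2). Since $R(P)$ is quadratic in $P$, \eqref{e:dec} gives
\[
\frac{V_N(\cdot)}{s_N}=\sum_{0<\theta(\alpha)\le1/2}\lambda_{\alpha,N}\frac{S_N[U^\alpha]}{s_{\alpha,N}}+\lambda_{0,N}\frac{S_N[R(\bar P_N)]}{\sqrt N}.
\]
Theorem~\ref{t:exp} yields \eqref{e:lim}. It also shows that $\sigma_N^2/s_N^2$ tends to the variance of the limit at time $1$. This variance is positive in each of the following three cases, which are exhaustive.
\begin{itemize}
\item If $\lambda_\alpha\ne0$ for some $\alpha$ with $0<\theta(\alpha)<1/2$, then $\sum\lambda_\alpha Y_\alpha(1)\ne0$ by Lemma~\ref{l:fourier}.
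\item If $\lambda_\alpha\ne0$ for some $\alpha$ with $\theta(\alpha)=1/2$, then $\tau>0$ by Proposition~\ref{p:crit}.
\item Otherwise $\lambda_0=1$, that is, $s_N^2\sim N\Lambda_0(P_N)^2$. Proposition~\ref{p:N}, applied to $\bar P_N$, gives $\liminf\sigma_N^2/s_N^2>0$.
\end{itemize}
Convergence in total variation then follows from the Nourdin--Poly theorem.

If (1) were false, there would be integers $N$ tending to infinity and polynomials $P_N$ for which $\sigma_N/s_N$ tends to $0$ or to $\infty$. Passing to a further subsequence would contradict what we have just proved.

For (3), suppose first that the condition holds. Then every limit in \eqref{e:lim} is a nondegenerate centered Gaussian variable at time $1$, and the variances converge. Hence $V_N/\sigma_N\tod\mathcal N(0,1)$. If the condition fails, some subsequential limit has a nonzero component in a chaos of order at least $2$, by Lemma~\ref{l:fourier}. Such a limit is not Gaussian.

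Under the assumption of (4), the coefficients of $P_N$ and the numbers $\Lambda_\alpha(P_N)$ are finite combinations of real powers of $N$. Each of them is either identically zero or equivalent to a multiple of a power of $N$. Hence $\lambda_{\alpha,N}$ and $\bar P_N$ converge.
\end{proof}

\section{Technical lemmas}\label{s:lem}

\begin{lemma}\label{l:cov}
Let $(w,\mu)$ and $(w',\mu')$ be admissible pairs of the same length, and let $b=\theta(w)+\theta(w')$. As $\ell\to+\infty$, uniformly in $L,L'\in[1,\infty]$,
\[
\Cov\big(F_0^L(w,\mu),F_\ell^{L'}(w',\mu')\big)=\bar\mu\,\bar\mu'\,\Pi_\ell^{L,L'}+O(\ell^{-b-1}),
\]
where $|\Pi_\ell^{L,L'}|\le C\ell^{-b}$ and $\Pi_\ell^{\infty,\infty}=\Pi(w,w')\,\ell^{-b}$.
\end{lemma}

\begin{proof}
For $t>0$ let
\[
\tilde r_{\iota\iota'}(t)=\langle e(\iota),e(\iota')\rangle\int k_a^L(y)\,k_{a'}^{L'}(y+t)\rmd y,\qquad a=a(\iota),\ a'=a(\iota').
\]
Uniformly in $L$, we have $0\le k_a^L\le k_a$ and $|(k_a^L)'(y)|\le Cy^{-3/2-a}$ for $y>0$. Hence $|\tilde r_{\iota\iota'}(t)|\le Ct^{-a-a'}$ and $|\tilde r_{\iota\iota'}'(t)|\le Ct^{-a-a'-1}$.

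By the isometry and Fubini's theorem, for large $\ell$ the covariance equals $\iint\Psi(u,v)\,\mu(\mathrm du)\mu'(\mathrm dv)$, where
\[
\Psi(u,v)=\sum_{\pi\in\mathfrak S_m}\prod_{k=1}^m\tilde r_{w_kw'_{\pi(k)}}(\ell+v_{\pi(k)}-u_k).
\]
On the supports of the two measures, $\Psi(u,v)=\Psi(0,0)+O(\ell^{-b-1})$. Take $\Pi_\ell^{L,L'}=\Psi(0,0)$.
\end{proof}

We use the convention $\hat f(\xi)=\int f(y)e^{\rmi\xi\cdot y}\rmd y$, also for measures. The constant $C_a>0$ is defined by the improper integral
\[
\int_0^\infty k_a(y)e^{-\rmi ty}\rmd y=C_a(\rmi t)^{a-1/2},\qquad t\ne0 .
\]
Set $G_\iota(t)=C_{a(\iota)}(\rmi t)^{a(\iota)-1/2}e(\iota)$. Write a homogeneous polynomial of degree $m$ as $T=\sum_{w\in J^m}T_w\,x_{w_1}\cdots x_{w_m}$, with $T_w$ symmetric in $w$, and put
\[
G_T(\xi)=\sum_{w\in J^m}T_w\,G_{w_1}(\xi_1)\otimes\dots\otimes G_{w_m}(\xi_m).
\]

\begin{lemma}\label{l:fourier}
\begin{enumerate}
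\item For an admissible pair, $\hat f_{w,\mu}(\xi)=\hat\mu(\xi)\bigotimes_kG_{w_k}(\xi_k)$ almost everywhere.
\item Let $T\ne0$ be a polynomial whose monomials have weights in $(0,1/2)$. Let $\phi$ be bounded, compactly supported and not almost everywhere zero. Then $Y_T(\phi)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $L<\infty$ the kernels $k_a^L$ are integrable, and Fubini's theorem gives the analogue of (1) for $f^L_{w,\mu}$. As $L\to\infty$, we have $f^L_{w,\mu}\to f_{w,\mu}$ in $L^2$. Also $\int k_a^L(y)e^{-\rmi ty}\rmd y\to C_a(\rmi t)^{a-1/2}$ for $t\ne0$, because this integral is an average of the integrals of $k_a(y)e^{-\rmi ty}$ over $[0,L']$, $L\le L'\le2L$. This proves (1).

For (2), we may assume by orthogonality that $T$ is homogeneous. The symmetric kernel of $Y_T(\phi)$ then has the Fourier transform $\hat\phi(|\xi|_+)G_T(\xi)$. The functions $G_\iota$ are linearly independent, and so are their tensor products. Hence $G_T\ne0$ on an open set. The entire function $\hat\phi$ has only isolated zeros, so the kernel is not zero.
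\end{proof}

\begin{lemma}\label{l:plane}
Let $Q\in\cQ\setminus\{0\}$ be homogeneous of degree $m\ge3$. Then $G_Q(\xi)\ne0$ for some $\xi$ with $\xi_1,\dots,\xi_{m-1}>0$ and $|\xi|_+=0$.
\end{lemma}

\begin{proof}
Suppose that $G_Q$ vanishes at all such points. Each of its coordinates gives an identity
\begin{equation}\label{e:indep}
\sum_{(b_1,\dots,b_m)\in A^m}t_{b_1,\dots,b_m}\,\xi_1^{b_1-1/2}\cdots\xi_{m-1}^{b_{m-1}-1/2}\,(\xi_1+\dots+\xi_{m-1})^{b_m-1/2}=0,
\end{equation}
in which $b_1+\dots+b_m=1/2$. The coefficients are nonzero multiples of the $Q_w$, and each $Q_w$ appears in one of these identities.

Fix $\xi_2,\dots,\xi_{m-1}>0$. Since $m\ge3$, their sum is positive. So \eqref{e:indep} has the form $\sum_{b\in A}\xi_1^{b-1/2}f_b(\xi_1)=0$, with each $f_b$ analytic on a neighborhood of $[0,\infty)$. The elements of $A$ are distinct modulo $1$, so the nonzero terms of this sum would have distinct orders at $\xi_1=0$. Hence every $f_b$ vanishes. In other words, \eqref{e:indep} holds separately for each value of $b_1$.

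Repeating the argument with $\xi_2,\dots,\xi_{m-1}$ separates the values of $b_2,\dots,b_{m-1}$ too, and these determine $b_m$. All the coefficients thus vanish, which contradicts $Q\ne0$.
\end{proof}

\appendix
\section{Multiple Wiener--It\^o integrals}\label{s:app}

Let $\mathfrak H=L^2(\R;\R^n)$. For $f\in\mathfrak H^{\otimes m}$ with symmetrization $\tilde f$, we have $I_m(f)=I_m(\tilde f)$ and $\E[I_m(f)I_m(f')]=m!\langle\tilde f,\tilde f'\rangle$. Integrals of different orders are orthogonal. The product formula states that $I_m(f)I_{m'}(f')$ is the sum, over all partial matchings between the arguments of $f$ and those of $f'$, of the multiple integral of $f\otimes f'$ contracted along the matching. We also use the following results.

\begin{enumerate}
\item \emph{Hypercontractivity} \cite[Chapter 5]{Ja}. On a finite sum of chaoses, the $L^2$ and $L^4$ norms are equivalent.
\item \emph{Tails} \cite[Theorem 6.12]{Ja}. If $F$ lies in a finite sum of chaoses and its highest nonzero component has order $m\geq1$, then $\mathbb P(|F|>t)\ge e^{-Ct^{2/m}}$ for large $t$. In particular, $F$ is not Gaussian if $m\ge2$.
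\item \emph{Fourth moment theorem} \cite{NuP}. Let $f_N\in\mathfrak H^{\otimes m}$ be symmetric, with $m\ge2$. If $\Var I_m(f_N)$ converges and $\|f_N\otimes_rf_N\|\to0$ for $1\le r<m$, then $I_m(f_N)$ has a centered normal limit.
\item \emph{Peccati--Tudor theorem} (\cite{PT}, \cite[Theorem 6.2.3]{NP}). Consider a sequence of vectors of multiple integrals of fixed orders whose covariance matrices converge. If each coordinate is asymptotically normal, then so is the vector. The limit covariance may be singular.
\item \emph{Nourdin--Poly theorem} \cite[Theorem 3.1]{NPo}. If a sequence in a fixed finite sum of chaoses converges in distribution to a limit with positive variance, then it converges in total variation.
\end{enumerate}

\end{document}
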